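# Tarski's Plank Problem for the Ball in Strongly Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the search version of Tarski's plank problem. By Bang's theorem, open planks whose half-widths sum to at most one leave a point of the closed unit ball uncovered. The task is to find such a point when the dimension is part of the input. We first show that one minimum cut suffices when the planks are nearly parallel. For arbitrary planks, we show that finding the signed sum used in Bang's proof is PLS-complete. We then give a deterministic algorithm that avoids this obstacle and meets Bang's bound exactly. For $n$ rational planks in dimension $d$, it uses $O(n^6+n^2d)$ arithmetic operations on numbers of polynomial length. The bound is a sharp computational threshold: if the half-widths may sum to $1+2^{-d}$, deciding whether the ball is covered is coNP-complete.

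**Index Terms:** Plank problem, Bang's lemma, total search problems, local search, minimum cut.

## I. Introduction

A plank is the region between two parallel hyperplanes. Tarski's plank problem [1] asks whether planks that cover a convex body must have total width at least the minimal width of the body. Bang [2] proved that they must. Later plank theorems treat normed spaces [3], complex Hilbert spaces [4] and spherical zones [5], and their applications in analysis and number theory are surveyed in [6]. Recently, the largest volume of the ball that can be covered with a given total width was determined in [7].

Bang's theorem guarantees an uncovered point, but its proof selects that point by maximizing a quadratic function over $2^n$ sign vectors. Enumerating the cells cut out by the planks takes $n^{O(d)}$ steps instead. Approximate local search, as in [8], is efficient when the planks leave a relative slack $\delta$ in Bang's bound, but its running time bound is polynomial in $1/\delta$. It gives no polynomial guarantee when the slack is zero or exponentially small.

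Similar gaps between existence and computation arise elsewhere in convexity; see [9] for recent work on the theorems of Tverberg and Bárány. For planks, a polynomial-time algorithm in [10] addresses the converse task of constructing a covering. We know of no earlier polynomial-time algorithm that finds an uncovered point under the exact hypothesis of Bang's theorem.

The goal of this paper is to settle this search problem for the Euclidean ball in all dimensions. The solution extends at once to Tarski's problem for centrally symmetric bodies. We do not settle it for general convex bodies.

The contributions are as follows. First, we analyze nearly parallel planks. Bang's function can then be maximized by a minimum cut. We prove that, as the base point varies in a small ball, the maximizers fall into at most $n+1$ small clusters.

Second, we show that for arbitrary planks it is PLS-complete to find any uncovered point among Bang's signed sums. An efficient algorithm must therefore be allowed to leave this set, unless every problem in PLS is solvable in polynomial time.

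Third, we give a deterministic, strongly polynomial algorithm for arbitrary planks. A coarse search either succeeds or reveals a direction close to the normals of almost all the planks, counted by width. Those planks are then handled exactly. The remaining ones are lengthened in Bang's sum, and their tilt pays for the extra length. The clustering result bounds the running time independently of the ratios between the widths. We also prove that the covering problem becomes hard immediately above Bang's bound.

Section II presents the model. Section III treats aligned planks, and Section IV describes the obstacle for arbitrary planks. Section V contains the algorithm and the hardness result. Section VI concludes the paper.

*Notations:* Boldface letters denote vectors. The Euclidean inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $[n]=\{1,\dots,n\}$. For numbers $w_j$ and $S\subseteq[n]$, we write $w(S)=\sum_{j\in S}w_j$. We set $\operatorname{sgn}(0)=1$. An algorithm is *strongly polynomial* if its number of arithmetic operations and comparisons is polynomial in $n$ and $d$, and all its numbers have length polynomial in the input length.

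## II. Problem Model

We are given $n$ open planks

$$P_j=\{\mathbf x\in\mathbb R^d:\ |\langle \mathbf a_j,\mathbf x\rangle-b_j|<\|\mathbf a_j\|^2\},\qquad j\in[n], \tag{1}$$

where $\mathbf a_j\in\mathbb Q^d\setminus\{\mathbf 0\}$ and $b_j\in\mathbb Q$. Every rational plank $\{|\langle\mathbf p,\mathbf x\rangle-q|<s\}$ has this form, with $\mathbf a=s\mathbf p/\|\mathbf p\|^2$ and $b=sq/\|\mathbf p\|^2$. Replacing $(\mathbf a_j,b_j)$ by $(-\mathbf a_j,-b_j)$ does not change $P_j$.

The half-width of $P_j$ is $w_j=\|\mathbf a_j\|$. The signed distance to its middle hyperplane is

$$\ell_j(\mathbf x)=\frac{\langle\mathbf a_j,\mathbf x\rangle-b_j}{w_j},$$

so that $P_j=\{|\ell_j|<w_j\}$. With $W=\sum_jw_j$, the problem is

$$\mathcal P:\quad\text{find }\mathbf x\in\mathbb Q^d\quad\text{s.t.}\quad \|\mathbf x\|\le W,\qquad \mathbf x\notin P_j,\ \forall j. \tag{2}$$

If $W\le1$, a solution is an uncovered point of the closed unit ball. The radius $W$ cannot be reduced, as a single plank centered at the origin shows. The numbers $w_j$ and $W$ may be irrational, and our algorithm never compares them exactly.

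We will use Bang's identity [2] in the following form. Fix stretch factors $t_j\ge1$ and put $\tilde w_j=t_jw_j$. For $\boldsymbol\varepsilon\in\{\pm1\}^n$, define

$$\mathbf x(\boldsymbol\varepsilon)=\sum_j\varepsilon_jt_j\mathbf a_j,\qquad \Phi(\boldsymbol\varepsilon)=\|\mathbf x(\boldsymbol\varepsilon)\|^2-2\sum_j\varepsilon_jt_jb_j. \tag{3}$$

Let $\boldsymbol\varepsilon^{(j)}$ be $\boldsymbol\varepsilon$ with its $j$th sign reversed. Expanding the square gives

$$\Phi(\boldsymbol\varepsilon^{(j)})-\Phi(\boldsymbol\varepsilon)=4\tilde w_j\big(\tilde w_j-\varepsilon_j\ell_j(\mathbf x(\boldsymbol\varepsilon))\big).$$

In particular,

$$\mathbf x(\boldsymbol\varepsilon)\in P_j\quad\Longrightarrow\quad \Phi(\boldsymbol\varepsilon^{(j)})-\Phi(\boldsymbol\varepsilon)>4\tilde w_j(\tilde w_j-w_j)\ge0. \tag{4}$$

When all $t_j=1$, every local maximizer of $\Phi$ therefore gives a solution of $\mathcal P$. This is Bang's proof for the ball.

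## III. Analysis with Aligned Planks

We call a set $A\subseteq[n]$ *aligned* if its normals make pairwise angles of at most $60^\circ$, that is,

$$\langle\mathbf a_i,\mathbf a_j\rangle\ge\tfrac12w_iw_j,\qquad\forall i,j\in A. \tag{5}$$

The empty set is aligned. For $\boldsymbol\sigma\in\{\pm1\}^A$ and a base point $\mathbf y$, put

$$\mathbf u(\boldsymbol\sigma)=\sum_{j\in A}\sigma_j\mathbf a_j,\qquad F_{\mathbf y}(\boldsymbol\sigma)=\|\mathbf u(\boldsymbol\sigma)+\mathbf y\|^2-2\sum_{j\in A}\sigma_jb_j. \tag{6}$$

### A. Exact Maximization

The first result is an instance of the classical reduction of binary quadratic problems to minimum cuts [11].

**Theorem 1:** Let $A$ be aligned. Given the numbers $\langle\mathbf a_i,\mathbf a_j\rangle$ and $f_j=\langle\mathbf a_j,\mathbf y\rangle-b_j$, a global maximizer of $F_{\mathbf y}$ can be found with $O(n^3)$ additions, subtractions and comparisons.

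*Proof:* We have $\sigma_i\sigma_j=1-2\cdot\mathbf 1\{\sigma_i\ne\sigma_j\}$ and $\sigma_jf_j=|f_j|-2|f_j|\,\mathbf 1\{\sigma_jf_j<0\}$. Hence, for a constant $C$ that does not depend on $\boldsymbol\sigma$,

$$F_{\mathbf y}(\boldsymbol\sigma)=C-4\Big(\sum_{i<j}\langle\mathbf a_i,\mathbf a_j\rangle\mathbf 1\{\sigma_i\ne\sigma_j\}+\sum_j|f_j|\,\mathbf 1\{\sigma_jf_j<0\}\Big), \tag{7}$$

where the indices range over $A$.

Form an undirected network on $A$ with an additional source and sink. Join $i$ and $j$ with capacity $\langle\mathbf a_i,\mathbf a_j\rangle$, which is positive by (5). Join $j$ with capacity $|f_j|$ to the source if $f_j\ge0$, and to the sink otherwise.

The bracket in (7) is the capacity of the cut that places exactly the indices with $\sigma_j=1$ on the source side. A minimum cut thus maximizes $F_{\mathbf y}$, and the algorithm of [12] finds one within the stated bound. ∎

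By (4), Theorem 1 solves $\mathcal P$ whenever $[n]$ is aligned.

### B. Clustering of the Maximizers

Later, the planks outside $A$ will move the base point within a ball of some radius $r$. The vector $\mathbf u(\boldsymbol\sigma)$ of a maximizer may then jump by much more than $r$. The next lemma shows that it can visit only a few places.

**Lemma 2:** Let $A$ be aligned and let $\|\mathbf y\|,\|\mathbf y'\|\le r$. Suppose that $\boldsymbol\sigma$ maximizes $F_{\mathbf y}$, that $\boldsymbol\sigma'$ maximizes $F_{\mathbf y'}$, and that they have the same number of positive entries. Then

$$\|\mathbf u(\boldsymbol\sigma)-\mathbf u(\boldsymbol\sigma')\|\le8r,\qquad |F_{\mathbf 0}(\boldsymbol\sigma)-F_{\mathbf 0}(\boldsymbol\sigma')|\le16r^2. \tag{8}$$

*Proof:* See Appendix A. ∎

The number of positive entries takes at most $|A|+1$ values. The maximizers therefore form at most $|A|+1$ clusters, each of diameter at most $8r$, however small $r$ is compared with the widths.

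## IV. Analysis with Arbitrary Planks and the Local Search Barrier

Without alignment, the capacities in Theorem 1 may be negative. One could still hope to find the signs promised by Bang's proof in some other way. This is the problem

$$\mathcal Q:\quad\text{find }\boldsymbol\varepsilon\in\{\pm1\}^n\quad\text{s.t.}\quad\sum_i\varepsilon_i\mathbf a_i\notin P_j,\ \forall j.$$

The class PLS of polynomial local search problems was introduced in [13]. By [14], the following local maximum cut problem is PLS-complete: given symmetric nonnegative integer weights $c_{ij}$, find signs such that

$$\sum_{j\ne i}c_{ij}\varepsilon_i\varepsilon_j\le0,\qquad\forall i. \tag{9}$$

**Theorem 3:** Problem $\mathcal Q$ is PLS-complete, even if all $b_j=0$.

*Proof:* By (4) with all $t_j=1$, every local maximizer of $\Phi$ under single sign changes solves $\mathcal Q$. Thus $\mathcal Q$ reduces to a problem in PLS.

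Conversely, take an instance of (9) and put $D=1+\sum_{i<j}c_{ij}$. Let $\mathbf e_i$ for $i\in[n]$ and $\mathbf e_{ij}$ for $i<j$ be distinct standard basis vectors. Set $b_i=0$ and

$$\mathbf a_i=D\mathbf e_i+\sum_{j>i}c_{ij}\mathbf e_{ij}-\sum_{j<i}\mathbf e_{ji}.$$

Then $\langle\mathbf a_i,\mathbf a_j\rangle=-c_{ij}$ for $i\ne j$. For $\mathbf x=\sum_j\varepsilon_j\mathbf a_j$,

$$\varepsilon_i\langle\mathbf a_i,\mathbf x\rangle=\|\mathbf a_i\|^2-\sum_{j\ne i}c_{ij}\varepsilon_i\varepsilon_j.$$

This number is positive because $\|\mathbf a_i\|\ge D$. Hence $\mathbf x\notin P_i$ exactly when the $i$th inequality in (9) holds. ∎

Stretching the vectors removes this barrier, since each sign change in (4) then gains a definite amount. However, a stretched sum may have norm greater than $W$. The next section shows how to choose the vectors that can be stretched safely.

## V. An Exact Polynomial-Time Scheme

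Fix $\kappa=10^{-4}$. We first compute rational numbers $\omega_j$ with

$$(1-\kappa)w_j\le\omega_j\le w_j. \tag{10}$$

Since $\|\mathbf a_j\|_1/\sqrt d\le w_j\le\|\mathbf a_j\|_1$, bisection on $[0,\|\mathbf a_j\|_1]$ finds $\omega_j$ in $O(\log(2d))$ steps, using only comparisons of squares.

### A. The Search Procedure

The procedure $\mathrm{SEARCH}(A)$ takes an aligned set $A$ and stretches only the vectors in $T=[n]\setminus A$. Put

$$\eta=\frac{\kappa\,\omega(T)}{n},\qquad t_j=\begin{cases}1,&j\in A,\\ 1+\eta/\omega_j,&j\in T.\end{cases}$$

For $j\in T$, (10) gives $w_j+\eta\le\tilde w_j\le w_j+2\eta$. Writing $\tau=w(T)$ and $r=\tilde w(T)$, we obtain

$$r\le(1+2\kappa)\tau,\qquad \eta\ge\frac{\kappa\tau}{2n}. \tag{11}$$

Split a sign vector as $(\boldsymbol\sigma,\boldsymbol\theta)\in\{\pm1\}^A\times\{\pm1\}^T$, and let $\mathbf y(\boldsymbol\theta)=\sum_{j\in T}\theta_jt_j\mathbf a_j$. For fixed $\boldsymbol\theta$, the functions $\Phi(\cdot,\boldsymbol\theta)$ and $F_{\mathbf y(\boldsymbol\theta)}$ differ by a constant. Starting from any $\boldsymbol\theta$, the procedure repeats the following round.

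1. Use Theorem 1 to find a maximizer $\boldsymbol\sigma$ of $\Phi(\cdot,\boldsymbol\theta)$.
2. Put $\mathbf x=\mathbf u(\boldsymbol\sigma)+\mathbf y(\boldsymbol\theta)$. If $\mathbf x$ lies in no plank, return it.
3. Otherwise choose $j$ with $\mathbf x\in P_j$. By (4) and Step 1, $j\in T$. Let $\boldsymbol\theta'$ be $\boldsymbol\theta$ with its $j$th sign reversed, and let $\theta_i''=\operatorname{sgn}\ell_i(\mathbf u(\boldsymbol\sigma))$ for all $i\in T$.
4. Replace $\boldsymbol\theta$ by whichever of $\boldsymbol\theta'$ and $\boldsymbol\theta''$ gives the larger value of $\Phi(\boldsymbol\sigma,\cdot)$.

The two candidates have different roles. The vector $\boldsymbol\theta'$ guarantees progress in every round. The vector $\boldsymbol\theta''$ brings $\Phi$ close to the largest value available in the current cluster, so that no cluster can be visited too often.

**Lemma 4:** For every aligned set $A$, the procedure $\mathrm{SEARCH}(A)$ returns an uncovered point after at most

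$$1+(|A|+1)\Big(1+\frac{132\,n^2}{\kappa^2}\Big) \tag{12}$$

rounds.

*Proof:* See Appendix B. ∎

### B. Choice of the Aligned Set

The full algorithm calls the procedure at most twice.

*Stage 1:* Compute $\mathbf x_1=\mathrm{SEARCH}(\varnothing)$. If $\|\mathbf x_1\|^2\le\omega([n])^2$, output $\mathbf x_1$.

*Stage 2:* Otherwise, reverse the signs of the pairs $(\mathbf a_j,b_j)$ where needed so that $\langle\mathbf a_j,\mathbf x_1\rangle\ge0$ for all $j$. Put

$$A=\{j:\ 4\langle\mathbf a_j,\mathbf x_1\rangle^2\ge3\|\mathbf a_j\|^2\|\mathbf x_1\|^2\}, \tag{13}$$

and output $\mathbf x_2=\mathrm{SEARCH}(A)$.

Every normal in (13) is within $30^\circ$ of $\mathbf x_1$, so $A$ is aligned.

**Theorem 5:** For every family of $n$ rational open planks in $\mathbb R^d$, the algorithm outputs a rational point $\mathbf x$ that lies in none of them and satisfies

$$\|\mathbf x\|\le\sum_{j=1}^nw_j.$$

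It is deterministic and uses $O(n^6+n^2d)$ arithmetic operations and comparisons, on numbers whose length is polynomial in the input length.

*Proof:* By Lemma 4, the output is uncovered. If Stage 1 produces the output, its norm is at most $\omega([n])\le W$. Suppose therefore that Stage 2 is reached, so that $\|\mathbf x_1\|>(1-\kappa)W$.

We first show that most of the width is nearly parallel. Let

$$\mathbf e=\frac{\mathbf x_1}{\|\mathbf x_1\|},\qquad c_j=\frac{\langle\mathbf a_j,\mathbf e\rangle}{w_j}\in[0,1],\qquad s_j=\sqrt{1-c_j^2}.$$

By (11), the stretching in Stage 1 adds at most $2\kappa W$ to the total length. Hence

$$(1-\kappa)W<\langle\mathbf x_1,\mathbf e\rangle\le\sum_jw_jc_j+2\kappa W,$$

which gives $\sum_jw_j(1-c_j)<3\kappa W$. Since $s_j^2\le2(1-c_j)$, the Cauchy–Schwarz inequality yields

$$\sum_jw_js_j\le\Big(W\sum_jw_js_j^2\Big)^{1/2}\le\sqrt{6\kappa}\,W<\frac W{40}. \tag{14}$$

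From now on, $T$, $\tau$ and $r$ refer to Stage 2. For $j\in T$ we have $c_j<\sqrt3/2$ and $s_j>1/2$. By (11) and (14),

$$\tau\le\frac W{20},\qquad r\le1.001\,\tau. \tag{15}$$

Next we bound the norm of $\mathbf x_2=\mathbf u+\mathbf y$, where $\mathbf u$ is the unstretched sum over $A$ and $\mathbf y$ is the stretched sum over $T$. We have

$$\|\mathbf u\|\le W-\tau,\qquad\|\mathbf y\|\le r,\qquad|\langle\mathbf y,\mathbf e\rangle|\le\tfrac{\sqrt3}2r.$$

By (14), the component of $\mathbf u$ orthogonal to $\mathbf e$ has norm at most $W/40$. Splitting the inner product along $\mathbf e$ and its orthogonal complement gives

$$\langle\mathbf u,\mathbf y\rangle\le\Big(\frac{\sqrt3}2+\frac1{40}\Big)Wr.$$

Together with (15), this implies

$$\begin{aligned}\|\mathbf x_2\|^2&\le(W-\tau)^2+\Big(\sqrt3+\frac1{20}\Big)Wr+r^2\\&\le W^2+(-2+0.05+1.79+0.06)\,W\tau\\&=W^2-0.1\,W\tau\ \le\ W^2.\end{aligned} \tag{16}$$

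It remains to count operations. Computing the Gram matrix of the $\mathbf a_j$ and the numbers $\omega_j$ takes $O(n^2d)$ operations. Given these, each round takes $O(n^3)$ operations for the minimum cut and $O(n^2)$ for the other steps. By Lemma 4 there are $O(n^3)$ rounds in total.

All tests are rational, because $\ell_j(\mathbf x)$ has the sign of $\langle\mathbf a_j,\mathbf x\rangle-b_j$ and membership in a plank is tested through (1). The factors $t_j$ have polynomial length and stay fixed during a call. Every capacity, and every value of $\Phi$, is a sum of polynomially many terms from a fixed list of polynomially many rationals of polynomial length. These numbers therefore have a common denominator of polynomial length. The flow computation only adds and subtracts capacities, and its flow values are bounded by the total capacity. Thus number lengths do not grow from round to round. ∎

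*Remark 1:* A convex body that is symmetric about the origin and has minimal width $2\rho$ contains the ball of radius $\rho$. Theorem 5 therefore finds an uncovered point of the body whenever the open planks have total width at most $2\rho$. The algorithm needs no other information about the body.

*Remark 2:* Closed planks can be handled when their half-widths sum to at most $1-\delta$ for a given rational $\delta>0$. We apply Theorem 5 to the concentric open planks that are wider by the factor $1+\delta$. The bound on the number of arithmetic operations does not depend on $\delta$.

### C. Discussion on the Threshold

For $W\le1$, an uncovered point of the unit ball always exists, and Theorem 5 finds one. We now show that tractability ends immediately above this value.

**Theorem 6:** Let $\xi\in(0,1]$ be a fixed rational number, or let $\xi=2^{-d}$. It is coNP-complete to decide whether given rational open planks with $W\le1+\xi$ cover the closed unit ball of $\mathbb R^d$.

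*Proof:* Suppose that the ball is not covered. Then it meets a rational polyhedron obtained by choosing one closed outer half-space of each plank. The point of this polyhedron nearest to the origin is the projection of the origin onto an affine subspace defined by some of the constraints. It is rational and has polynomial length, so the covering problem is in coNP.

For hardness we use PARTITION, which is NP-complete [15]: given a vector $\mathbf p$ of $k$ positive integers, decide whether $\langle\mathbf p,\mathbf z\rangle=0$ for some $\mathbf z\in\{\pm1\}^k$. Put

$$d=k+1,\qquad R=2k,\qquad\lambda=\frac{\xi}{4k^2},\qquad h=k\lambda^2<1.$$

Write the points of $\mathbb R^d$ as $\mathbf x=(x_0,\lambda\mathbf z)$, and take the planks

$$|x_0|<1-h, \tag{17}$$

$$-R<z_i<-1,\qquad -1<z_i<1,\qquad 1<z_i<R\qquad(i\in[k]), \tag{18}$$

$$-R\|\mathbf p\|_1<\langle\mathbf p,\mathbf z\rangle<0,\qquad 0<\langle\mathbf p,\mathbf z\rangle<R\|\mathbf p\|_1. \tag{19}$$

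Their half-widths sum to at most $1+\lambda Rk+\lambda R\sqrt k\le1+\xi$.

Let $\mathbf x$ be an uncovered point of the unit ball. By (17), $\lambda^2\|\mathbf z\|^2\le1-(1-h)^2\le2h$, so $\|\mathbf z\|\le\sqrt{2k}<R$. Avoiding (18) now forces $\mathbf z\in\{\pm1\}^k$, and avoiding (19) forces $\langle\mathbf p,\mathbf z\rangle=0$.

Conversely, if $\mathbf z$ solves PARTITION, then $(1-h,\lambda\mathbf z)$ is uncovered and has squared norm $(1-h)^2+h\le1$. The ball is thus covered exactly when the PARTITION instance has no solution. ∎

## VI. Conclusions

This paper determined the complexity of the search version of Tarski's plank problem for the ball. Up to and including Bang's bound, an uncovered point can be found in deterministic, strongly polynomial time, although finding one among Bang's own signed sums is PLS-complete. With an exponentially small excess over the bound, the covering problem is coNP-complete.

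The estimate (16) uses the curvature of the ball. Our argument therefore does not give exact algorithms for general nonsymmetric bodies, or for the plank theorems of [3]–[5].

## Appendix A: Proof of Lemma 2

We compare the two maximizers with their coordinatewise maximum and minimum, a standard device in supermodular optimization [16]. Let

$$I=\{j:\sigma_j=1,\ \sigma_j'=-1\},\qquad J=\{j:\sigma_j=-1,\ \sigma'_j=1\}.$$

By assumption, $|I|=|J|$. If both sets are empty there is nothing to prove, so suppose that both are nonempty. Put $\mathbf p=\sum_{j\in I}\mathbf a_j$ and $\mathbf q=\sum_{j\in J}\mathbf a_j$. Let $\boldsymbol\sigma^\vee$ and $\boldsymbol\sigma^\wedge$ be the coordinatewise maximum and minimum of $\boldsymbol\sigma$ and $\boldsymbol\sigma'$.

The vectors $\mathbf u(\boldsymbol\sigma)$, $\mathbf u(\boldsymbol\sigma')$ and $\mathbf u(\boldsymbol\sigma^\vee)$ are obtained from $\mathbf u(\boldsymbol\sigma^\wedge)$ by adding $2\mathbf p$, $2\mathbf q$ and $2\mathbf p+2\mathbf q$, respectively. Expanding (6) gives

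$$8\langle\mathbf p,\mathbf q\rangle=\big[F_{\mathbf y}(\boldsymbol\sigma^\vee)-F_{\mathbf y}(\boldsymbol\sigma)\big]+\big[F_{\mathbf y}(\boldsymbol\sigma^\wedge)-F_{\mathbf y}(\boldsymbol\sigma')\big].$$

The first bracket is nonpositive because $\boldsymbol\sigma$ maximizes $F_{\mathbf y}$. The second bracket equals

$$F_{\mathbf y'}(\boldsymbol\sigma^\wedge)-F_{\mathbf y'}(\boldsymbol\sigma')-4\langle\mathbf y-\mathbf y',\mathbf q\rangle,$$

which is at most $8r\|\mathbf q\|$ because $\boldsymbol\sigma'$ maximizes $F_{\mathbf y'}$. Using (5), we obtain

$$\tfrac12w(I)\,w(J)\le\langle\mathbf p,\mathbf q\rangle\le r\|\mathbf q\|\le r\,w(J).$$

Since $w(J)>0$, it follows that $w(I)\le2r$. Exchanging the two maximizers gives $w(J)\le2r$. Hence

$$\|\mathbf u(\boldsymbol\sigma)-\mathbf u(\boldsymbol\sigma')\|=2\|\mathbf p-\mathbf q\|\le8r.$$

Finally, $F_{\mathbf y}(\boldsymbol\sigma')\le F_{\mathbf y}(\boldsymbol\sigma)$ implies

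$$F_{\mathbf 0}(\boldsymbol\sigma')-F_{\mathbf 0}(\boldsymbol\sigma)\le2\langle\mathbf y,\mathbf u(\boldsymbol\sigma)-\mathbf u(\boldsymbol\sigma')\rangle\le16r^2.$$

The same bound holds with the two maximizers exchanged. This proves (8).

## Appendix B: Proof of Lemma 4

If $T=\varnothing$, the first round returns an uncovered point by (4). Suppose that $T\ne\varnothing$, so that $\eta>0$.

For each round $k$ that does not return, let $\boldsymbol\sigma_k$ be the maximizer found in Step 1, and let $V_k$ be the value of $\Phi$ after Step 4. Step 1 cannot decrease $\Phi$. By (4), the candidate $\boldsymbol\theta'$ increases it by more than $4\tilde w_j(\tilde w_j-w_j)\ge4\eta^2$. For consecutive rounds that do not return, we therefore have

$$V_{k+1}>V_k+4\eta^2. \tag{20}$$

We next locate $V_k$ in terms of $\boldsymbol\sigma_k$. Expanding (3) gives

$$\Phi(\boldsymbol\sigma,\boldsymbol\theta)=F_{\mathbf 0}(\boldsymbol\sigma)+2\sum_{j\in T}\theta_j\tilde w_j\,\ell_j(\mathbf u(\boldsymbol\sigma))+\|\mathbf y(\boldsymbol\theta)\|^2.$$

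Define

$$G(\boldsymbol\sigma)=F_{\mathbf 0}(\boldsymbol\sigma)+2\sum_{j\in T}\tilde w_j\,|\ell_j(\mathbf u(\boldsymbol\sigma))|.$$

Since $\|\mathbf y(\boldsymbol\theta)\|\le r$, every $\boldsymbol\theta$ satisfies $\Phi(\boldsymbol\sigma,\boldsymbol\theta)\le G(\boldsymbol\sigma)+r^2$. The candidate $\boldsymbol\theta''$ satisfies $\Phi(\boldsymbol\sigma,\boldsymbol\theta'')\ge G(\boldsymbol\sigma)$. Thus

$$G(\boldsymbol\sigma_k)\le V_k\le G(\boldsymbol\sigma_k)+r^2. \tag{21}$$

Group the rounds by the number of positive entries of $\boldsymbol\sigma_k$. There are at most $|A|+1$ groups. Each $\boldsymbol\sigma_k$ maximizes $F_{\mathbf y}$ for some $\|\mathbf y\|\le r$, so Lemma 2 applies to any two rounds $k$ and $l$ in the same group. Every $\ell_j$ is $1$-Lipschitz, and hence

$$|G(\boldsymbol\sigma_k)-G(\boldsymbol\sigma_l)|\le16r^2+2r\cdot8r=32r^2.$$

By (21), $|V_k-V_l|\le33r^2$. By (20), each group then contains at most $1+33r^2/(4\eta^2)$ rounds. From (11) we have $r/\eta\le4n/\kappa$, so this is at most $1+132n^2/\kappa^2$. Summing over the groups and adding the returning round gives (12).
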